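\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,array}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corol}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{rmrk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}
\title{Enhanced Dynkin diagrams of all root systems\\ and a parity criterion for Weyl orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dynkin and Minchenko enlarged a basis of an ADE root system to a set that contains, up to conjugacy, a basis of every subsystem. They left the multiply laced case open. We construct enhanced bases for all root systems, both for closed subsystems and for arbitrary reflection subsystems, and we show that they are the smallest hereditary enlargements with this property. We also find in every type the least size of any set with this property. For $E_6$, $E_7$, $E_8$ it is $7$, $10$, $13$, whereas the enhanced bases have $8$, $11$, $16$ elements. Finally we prove, without using the classification of root systems, that a map between two arbitrary sets of roots is induced up to signs by the Weyl group if and only if it preserves the diagram and certain linear relations modulo~2. The Weyl orbits of subsystems and their order are thus described by one rule in all types.
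\end{abstract}

\tableofcontents

\section{Introduction}
Let $\Sigma$ be the root system of a complex semisimple Lie algebra and let $W$ be its Weyl group. A \emph{reflection subsystem} is a subset of $\Sigma$ stable under the reflections in its own elements. It is a \emph{subsystem} if it also contains every root that is a sum of two of its elements. Subsystems describe regular semisimple subalgebras, and reflection subsystems describe reflection subgroups of $W$. In the ADE case the two notions agree. We write $\PP$ for the class of bases of subsystems (\emph{$\Pi$-systems}) and $\PP^+$ for the class of bases of reflection subsystems.

Call a set $U=-U$ of roots \emph{universal} if every member of $\PP$ is conjugate under $W$ to a subset of $U$. With $\PP^+$ in place of $\PP$, we call it \emph{$+$-universal}. Sizes of such sets are always counted in pairs $\pm\alpha$. Dynkin and Minchenko \cite{DM10} constructed for every ADE system a canonical universal set, the \emph{enhanced basis}. They then used maximal orthogonal sets of roots to decide which $\Pi$-systems in it are conjugate. The general case was postponed to a sequel, which to our knowledge has not appeared. We treat that case, and we sharpen both parts of their work in the ADE case too.

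First, we define for every $\Sigma$ an enhanced basis $\Phi$ and a $+$-enhanced basis $\Phi^+$. They are universal and $+$-universal respectively (Theorem \ref{thm_univ}), and every homomorphism of root systems comes from an embedding of these sets (Corollary \ref{cor_hom}). The construction is forced: any universal enlargement of bases that is compatible with passing to subsystems contains it (Theorem \ref{thm_least}).

Second, we drop the compatibility requirement and determine the least size $\kappa$ of a universal set and the least size $\kappa^+$ of a $+$-universal set (Theorem \ref{thm_min}). The values are in Table \ref{tab_size}. Thus the sets of \cite{DM10} have the least possible size in types $A$ and $D$, but in none of the types $E$.

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|}
\hline
$\Sigma$ & $A_n$ & $B_n$ & $C_n$ & $D_n$ & $E_6$ & $E_7$ & $E_8$ & $F_4$ & $G_2$\\
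\hline\hline
$|\Phi|$ & $n$ & $2n-1$ & $2n-1$ & $n-1+q$ & 8 & 11 & 16 & 10 & 3\\
$\kappa$ & $n$ & $n+q$ & $2n-1$ & $n-1+q$ & 7 & 10 & 13 & 7 & 3\\
\hline
$|\Phi^+|$ & $n$ & $3n-2$ & $3n-2$ & $n-1+q$ & 8 & 11 & 16 & 16 & 4\\
$\kappa^+$ & $n$ & $2n-1+q$ & $2n-1+q$ & $n-1+q$ & 7 & 10 & 13 & 10 & 4\\
\hline
\end{tabular}
\caption{Enhanced bases and smallest universal sets; $q=\lfloor n/2\rfloor$}\label{tab_size}
\end{table}

Third, we give a single criterion for conjugacy. Let $Q$ and $P$ be the root and weight lattices of an irreducible $\Sigma$. An element of $W$ changes a vector of $2P$ only by a vector of $2Q$. So a sum of roots lying in $2P$ keeps its class modulo $2Q$, and the same holds for coroots. Theorem \ref{thm_main} says that these are the only obstructions to realizing an isomorphism of diagrams by an element of $W$. It applies to all types and to all sets of roots, linearly independent or not. It takes the place of Theorems 4.1--4.3 of \cite{DM10}, which concern $\Pi$-systems in ADE systems and of which the last two exclude $D_n$, $n\ge7$. It also yields the partial order between Weyl orbits (Theorem \ref{thm_order}).

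\subsection{Organization of the paper}
The sets of roots used throughout are collected in Subsection \ref{ss_basic}. Section 2 introduces the completion and proves the results on universal sets; these proofs go type by type. Section 3 contains the lemmas needed for the conjugacy criterion. They are independent of Theorems \ref{thm_univ}--\ref{thm_min} and of the classification of root systems. In Section 4 we prove the criterion and combine it with enhanced bases. The Appendix states the known facts that we use and lists notation.

\subsection{Historical notes}
Subsystems were classified up to conjugacy by Borel and de Siebenthal \cite{BdS49} and Dynkin \cite{Dyn52}. Reflection subsystems of all types are treated in \cite{Osh07}, \cite{DL11} and \cite{DPR13}. In particular, Oshima \cite{Osh07} counts the Weyl orbits of homomorphisms of root systems by a recursion on extended diagrams and tabulates the result. We claim no novelty for these lists.

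Projective roots, the completion by $D_4$-sets and the Reduction Lemma are due to Dynkin and Minchenko \cite{DM10}. Their classification rests on the conjugacy of all maximal orthogonal sets, which fails already in $B_2$. Our argument does not need it. Graphs close to the enhanced diagrams occur in \cite{McKS07}. Vavilov and Migrin \cite{VM21} added signs to the enhanced diagrams of $E_6$, $E_7$, $E_8$ and found in them all the diagrams that Carter \cite{Car72} attached to conjugacy classes of $W$; see also \cite{Ste22}. Proposition \ref{prop_carter} is a multiply laced counterpart of their observation.

Binary codes of orthogonal sets of roots are classical \cite{Ebe13}, and such sets are studied in all finite Coxeter groups in \cite{Ser20}. In type $E$ the group $W$ maps onto an orthogonal group over $\mathbb F_2$ \cite[Chapter VI, exercises to \S4]{Bou02}, so there Theorem \ref{thm_main} is a close relative of Witt's extension theorem. Winter and van Luijk \cite{WvL21} decided which isometries extend to $W$ for several families of subsets of $E_8$. Theorem \ref{thm_main} and Proposition \ref{prop_signs} together answer this question for all subsets in all types.

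\subsection{Basic diagrams}\label{ss_basic}
We list one root from each pair $\pm\alpha$. Let $e_1,\dots,e_n$ be orthonormal and put
\begin{gather*}
R_n=\{e_i-e_{i+1}:i<n\},\quad R_n'=\{e_i+e_{i+1}:i<n\},\quad Z_n=\{e_1,\dots,e_n\},\\
T_n=R_n\cup\{e_{2j-1}+e_{2j}:2j\le n\}.
\end{gather*}
As bases of $A_{n-1}$, $B_n$, $C_n$, $D_n$ we take $R_n$, $R_n\cup\{e_n\}$, $R_n\cup\{2e_n\}$, $R_n\cup\{-e_1-e_2\}$. The basis of $G_2$ is $\{\alpha,\beta\}$ with $\alpha$ short. The basis of $F_4$ is $\{e_2-e_3,\,e_3-e_4,\,e_4,\,h\}$, where $h=\frac12(e_1-e_2-e_3-e_4)$.

The twelve pairs of roots of $D_4$ split into three orthogonal quadruples, called \emph{frames}, and roots in different frames are never orthogonal. Hence $F_4$ has three long and three short frames. Those meeting the basis are
\[
F=\{e_1\pm e_2,\ e_3\pm e_4\},\qquad F'=\{e_2\pm e_3,\ e_1\pm e_4\},\qquad Z_4,
\]
and the frame $H$ containing $h$. Table \ref{tab_sets} defines four sets for each multiply laced type. For $A_{n-1}$ all four are $R_n$, and for $D_n$ all four are $T_n$.

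\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{|c|c|c|c|c|}
\hline
$\Sigma$ & $\Phi$ & $U$ & $\Phi^+$ & $U^+$\\
\hline\hline
$B_n$ & $R_n\cup R_n'\cup\{e_n\}$ & $T_n\cup\{e_n\}$ & $R_n\cup R_n'\cup Z_n$ & $T_n\cup Z_n$\\
$C_n$ & $R_n\cup 2Z_n$ & $\Phi$ & $R_n\cup R_n'\cup 2Z_n$ & $T_n\cup 2Z_n$\\
$F_4$ & $F\cup F'\cup\{e_4,h\}$ & $T_4\cup\{e_4,h\}$ & $F\cup F'\cup Z_4\cup H$ & $T_4\cup Z_4\cup\{h\}$\\
$G_2$ & $\{\alpha,\beta,3\alpha+2\beta\}$ & $\Phi$ & $\Phi\cup\{2\alpha+\beta\}$ & $\Phi^+$\\
\hline
\end{tabular}
\caption{The sets $\Phi$, $U$, $\Phi^+$, $U^+$}\label{tab_sets}
\end{table}

For type $E$, take an orthogonal basis $m_0$, $m_\infty$, $m_{ij}$ $(1\le i<j\le4)$ of $\R^8$ whose vectors have squared length 2. Put $m_{ji}=-m_{ij}$ and
\[
x_i=\tfrac12\Big(m_0+\sum_{j\ne i}m_{ij}\Big)\quad(1\le i\le4),\qquad
y=\tfrac12(m_\infty+m_{12}+m_{23}+m_{31}).
\]
The vectors $x_1,\dots,x_4,y$ are mutually orthogonal and have squared length 2. In the diagram of these thirteen vectors, each $x_i$ and $y$ is joined exactly to the four $m$'s occurring in it. The diagram contains the extended diagram of $E_8$:
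\begin{equation}\label{tree}
\setlength{\arraycolsep}{2pt}
\begin{array}{ccccccccccccccc}
x_1&-&m_{14}&-&x_4&-&m_{24}&-&x_2&-&m_{23}&-&y&-&m_\infty\\
&&&&|\\
&&&&m_{34}
\end{array}
\end{equation}
The thirteen vectors generate an integral lattice of rank 8 containing the unimodular lattice $E_8$, so they are roots of $E_8$. With suitable signs,
\[
\Pi_6=\{x_1,m_{14},x_4,m_{34},m_{24},x_2\},\quad \Pi_7=\Pi_6\cup\{m_{23}\},\quad\Pi_8=\Pi_7\cup\{y\}
\]
are bases of $E_6$, $E_7$, $E_8$. We put
\[
U(E_6)=\Pi_6\cup\{x_3\},\qquad U(E_7)=\Pi_7\cup\{m_0,m_{12},m_{13}\},
\]
and we let $U(E_8)$ consist of all thirteen roots. In these types $U^+=U$.

\section{Enhanced Dynkin diagrams}
\subsection{Diagrams and embeddings}
We write $(\alpha|\beta)=2(\alpha,\beta)/(\beta,\beta)$. A \emph{projective root} is a pair $\pm\alpha$, and $S$ is the set of all of them. We identify symmetric subsets of $\Sigma$ with subsets of $S$, and we denote a projective root by either of its representatives. The \emph{diagram} of $L\subset S$ has a node for each element, marked with its length, and $(a|b)(b|a)$ bonds between distinct nodes $a,b$. Joined nodes are \emph{neighbors}. The reflection subsystem generated by $L$ is denoted $\gen L$.

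A map $f:L\to S$ is an \emph{embedding} if $|(fa,fb)|=|(a,b)|$ for all $a,b\in L$, including $a=b$. The embeddings form a set $I(L,S)$. Those that are restrictions of elements of $W$ form the subset $W(L,S)$.

A linearly independent set $\Lambda$ of roots is in $\PP^+$ if and only if $(\alpha,\beta)\le0$ for all distinct $\alpha,\beta\in\Lambda$. It is in $\PP$ if and only if no difference $\alpha-\beta$ is a root. On an acyclic diagram, representatives can be chosen so that all inner products of distinct nodes are non-positive. In particular, a subset of $S$ whose diagram is a Dynkin diagram is represented by a member of $\PP^+$. We make such choices of signs without comment.

For irreducible $\Lambda\in\PP^+$, we denote by $\theta(\Lambda)$ and $\theta_s(\Lambda)$ the highest root and the highest short root of $\gen\Lambda$, and we put $\widehat\Lambda=\Lambda\cup\{-\theta(\Lambda)\}$.

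\subsection{Completion}
\begin{defn}
A symmetric set $X\subset\Sigma$ is \emph{complete} if it contains $\theta(\Lambda)$ for every $\Lambda\in\PP$ of type $B_2$, $G_2$, $B_3$ or $D_4$ with $\Lambda\subset X$. It is \emph{$+$-complete} if the same holds for $\Lambda\in\PP^+$ and, in addition, it contains $\theta_s(\Lambda)$ for every $\Lambda\in\PP^+$ of type $B_2$, $G_2$ or $C_3$ with $\Lambda\subset X$. The smallest complete and $+$-complete sets containing $X$ are denoted $\overline X$ and $\overline X{}^+$.
\end{defn}

In each case the diagram of $\Lambda$ is a star, and the added root is orthogonal to all elements of $\Lambda$ except the center. Apart from $G_2$, the added root has the same length as one of the elements to which it is orthogonal. The $+$-completion commutes with passing to coroots. Since $\gen\Lambda$ is complete, the completion of $\Lambda\in\PP$ is the same in $\gen\Lambda$ as in $\Sigma$, and likewise for $\PP^+$. For ADE systems both operations are the completion of \cite{DM10}.

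\subsection{Enhanced bases}
\begin{defn}
For a basis $\Pi$ of $\Sigma$, we call $\overline\Pi$ an \emph{enhanced basis} and $\overline\Pi{}^+$ a \emph{$+$-enhanced basis}. Their diagrams are the \emph{enhanced} and \emph{$+$-enhanced Dynkin diagrams} of $\Sigma$.
\end{defn}

For reducible $\Sigma$ these sets are the unions of those of the components. The enhanced bases of $E_6$, $E_7$, $E_8$ have 8, 11, 16 elements \cite[Figure 2]{DM10}.

\begin{prop}\label{prop_list}
In types $A$, $B$, $C$, $D$, $F_4$, $G_2$ we have $\overline\Pi=\Phi$ and $\overline\Pi{}^+=\Phi^+$, where $\Phi$, $\Phi^+$ are as in Subsection \ref{ss_basic}. In all types $U\subset\overline\Pi$ and $U^+\subset\overline\Pi{}^+$.
\end{prop}

\begin{proof}
A basis of type $A$ is already complete. A $D_4$-set in $T_n$ has center $e_{2j}-e_{2j+1}$. Its ends are three of the roots $e_{2j-1}\pm e_{2j}$, $e_{2j+1}\pm e_{2j+2}$, and its highest root is the fourth. So $T_n$ is complete, and taking $j=1,2,\dots$ we obtain it from the basis of $D_n$.

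Call $e_i+e_j$ and $e_i-e_j$ \emph{twins}. In $B_n$, the highest root of a set of type $B_2$, $B_3$ or $D_4$ is the twin of one of its long elements, and the highest short root of a $B_2$-set is some $\pm e_i$. There are no $C_3$-sets. Hence $\Phi$ is complete and $\Phi^+$ is $+$-complete. The $B_2$-set and the $B_3$-set in $\Pi$ give $e_{n-1}+e_n$ and $e_{n-2}+e_{n-1}$. Then $D_4$-sets lead from $e_{i+2}+e_{i+3}$ to $e_i+e_{i+1}$, so $\overline\Pi=\Phi$. The highest short root of $\{e_i-e_{i+1},e_{i+1}\}$ is $e_i$, so $\overline\Pi{}^+=\Phi^+$.

For $C_n$, the claim on $\Phi^+$ follows by duality. The only relevant subsets of $\Phi$ are the $B_2$-sets, and they lead from $2e_{i+1}$ to $2e_i$ and back.

In $F_4$ we add successively the highest roots
\begin{align*}
\{e_3-e_4,e_4\}&\mapsto e_3+e_4,&\{e_2-e_3,e_3-e_4,e_4\}&\mapsto e_2+e_3,\\
\{e_3+e_4,h\}&\mapsto e_1-e_2,&\{e_2+e_3,h\}&\mapsto e_1-e_4,\\
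\{e_1-e_4,e_4\}&\mapsto e_1+e_4,&\{e_1-e_2,e_2-e_3,e_3\pm e_4\}&\mapsto e_1+e_2.
\end{align*}
So $\overline\Pi\supset\Phi$, and by duality $\overline\Pi{}^+\supset\Phi^+$. An added root always lies in the frame of an element of $\Lambda$, and for $\Lambda\subset\Phi$ the root $\theta(\Lambda)$ is long. Hence both inclusions are equalities.

In $G_2$, the $G_2$-sets in $\Phi^+$ are, up to sign, $\Pi$ and $\{2\alpha+\beta,-3\alpha-2\beta\}$. The second is not in $\Phi$, and its highest root and highest short root are $\pm\beta$ and $\pm\alpha$. This gives the claim.

Outside type $E$, the inclusions for $U$ and $U^+$ are now read from Table \ref{tab_sets}. In type $E$, the $D_4$-set with center $x_4$ gives $m_0$, and then the one with center $m_0$ gives $x_3$. If $m_{23}$ is present, the centers $x_2$ and $x_1$ give $m_{12}$ and $m_{13}$. If $y$ is present, the center $y$ then gives $m_\infty$.
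\end{proof}

\begin{prop}\label{prop_closed}
Every member of $\PP^+$ contained in an enhanced basis belongs to $\PP$.
\end{prop}

\begin{proof}
Let $a,b$ be distinct elements of this member, and suppose $a-b\in\Sigma$. Since $(a,b)\le0$, the root $a-b$ is longer than $a$ and $b$. So $a,b$ are short roots of a multiply laced component, and by Table \ref{tab_sets} they are simple up to sign. Then $a,b$ form a basis of the system of all roots in their span, and $a-b$ cannot be a root.
\end{proof}

\begin{thm}\label{thm_univ}
In any root system, every enhanced basis is universal and every $+$-enhanced basis is $+$-universal.
\end{thm}

This follows from Proposition \ref{prop_list} and Theorem \ref{thm_min} below.

By a \emph{homomorphism} $\Sigma'\to\Sigma$ we mean a linear isometric map that takes $\Sigma'$ onto a subsystem of $\Sigma$. (A map preserving Cartan integers becomes isometric after the components of $\Sigma'$ are rescaled.)

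\begin{corol}\label{cor_hom}
Let $\Phi'$ and $\Phi$ be enhanced bases of $\Sigma'$ and $\Sigma$. For every homomorphism $\varphi:\Sigma'\to\Sigma$ there is a $w\in W$ with $w\varphi(\Phi')\subset\Phi$. Conversely, every embedding $g:\Phi'\to\Phi$ is induced by a homomorphism. The same holds for $+$-enhanced bases and maps onto reflection subsystems.
\end{corol}

\begin{proof}
Let $\Phi'=\overline{\Pi'}$. Theorem \ref{thm_univ} gives $w$ with $w\varphi(\Pi')\subset\Phi$, and $w\varphi(\Phi')$ is the completion of $w\varphi(\Pi')$. This proves the first claim.

Given $g$, choose signs so that $g$ preserves inner products on $\Pi'$. The linear extension $\varphi$ of $g|_{\Pi'}$ is a homomorphism by Proposition \ref{prop_closed}. Suppose $\varphi=\pm g$ on each element of a star $\Lambda$, and let $\varepsilon$ be the root added to $\Lambda$. As $\varepsilon$ has only one neighbor in $\Lambda$, the projection of $g(\varepsilon)$ to the span of $\varphi(\Lambda)$ is $\pm\varphi(\varepsilon)$. Comparing lengths gives $g(\varepsilon)=\pm\varphi(\varepsilon)$. By induction, $\varphi$ induces $g$ on $\Phi'$. The proof for $\PP^+$ is the same.
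\end{proof}

An \emph{enlargement} is a rule $E$, commuting with isomorphisms, that assigns to each basis $\Pi$ of each root system $\Sigma$ a symmetric set $\Pi\subset E(\Pi)\subset\Sigma$. It is \emph{hereditary} if $E(\Lambda)\subset E(\Pi)$ whenever $\Lambda\in\PP$ and $\Lambda\subset E(\Pi)$. It is \emph{universal} if all the sets $E(\Pi)$ are. The completion has both properties.

\begin{thm}\label{thm_least}
Every hereditary universal enlargement satisfies $E(\Pi)\supset\overline\Pi$ for all $\Pi$. If both properties hold with respect to $\PP^+$, then $E(\Pi)\supset\overline\Pi{}^+$.
\end{thm}

\begin{proof}
By heredity it is enough to show that $\theta=\theta(\Pi)$ lies in $E(\Pi)$ for the four types in the definition of a complete set.

\emph{Type $B_2$.} The two long projective roots form a $\Pi$-system, so both lie in $E(\Pi)$.

\emph{Type $B_3$.} Here $\theta=e_1+e_2$. By universality $E(\Pi)$ contains a set $\{e_i,e_j\pm e_k\}$ with $i,j,k$ distinct. If $i=3$, we are done. Otherwise $e_i$ and $\pm(e_1-e_2)$ form a $B_2$-set in $E(\Pi)$, and heredity gives $\theta\in E(\Pi)$.

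\emph{Type $G_2$.} Suppose $\theta\notin E(\Pi)$. Since $E(\Pi)$ contains a long $A_2$-set, it contains the other two long roots, $\beta$ and $s_\alpha\beta=3\alpha+\beta$. Hence $s_ab\in E(\{a,b\})$ for every basis $\{a,b\}$ with $a$ short. The set $E(\Pi)$ also contains a short root $a$ orthogonal to one of its long roots, so $a=2\alpha+\beta$ or $a=\alpha+\beta$. Put $b=-3\alpha-\beta$ or $b=-\beta$ respectively. Then $\{a,b\}$ is a basis in $E(\Pi)$ and $s_ab=\theta$, which contradicts heredity.

\emph{Type $D_4$.} Let $F_1$ be the frame containing the ends of $\Pi$, let $F_2$ contain the center, and let $F_3$ be the third frame. We have $\theta\in F_1$, and $E(\Pi)$ contains some whole frame. Any three roots of one frame and one root of another form a basis. If $F_2\subset E(\Pi)$, then $E(\Lambda)$ contains the frame of the center for every basis $\Lambda$. Taking three roots of $F_2$ and an end of $\Pi$, we get $F_1\subset E(\Pi)$. If $F_3\subset E(\Pi)$, then $E(\Lambda)$ always contains the frame disjoint from $\Lambda$. Taking three roots of $F_3$ and the center of $\Pi$, we again get $F_1\subset E(\Pi)$.

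For $\PP^+$, the same argument applied to the enlargement $\Pi\mapsto E(\Pi^\vee)^\vee$ supplies the highest short roots.
\end{proof}

\subsection{Smallest universal sets}
The numbers $\kappa$ and $\kappa^+$ are additive over irreducible components.

\begin{thm}\label{thm_min}
For every irreducible $\Sigma$, the set $U$ of Subsection \ref{ss_basic} is a universal set of least size, and $U^+$ is a $+$-universal set of least size. Thus $\kappa$ and $\kappa^+$ are given by Table \ref{tab_size}.
\end{thm}

For $\alpha\in\Pi$, put $\Sigma^\alpha=\gen{\widehat\Pi\setminus\{\alpha\}}$. We call $\alpha$ \emph{prime} if its coefficient in $\theta(\Pi)$ is a prime number.

\begin{lem}\label{lem_crit}
Let a symmetric set $X\supset\widehat\Pi$ contain, for every prime $\alpha$, a universal set of each component of $\Sigma^\alpha$. Then $X$ is universal.
\end{lem}

\begin{proof}
By Proposition \ref{A_dynkin} it is enough to consider $\Pi$-systems of full rank. Such a system is either a basis of $\Sigma$, and so conjugate to $\Pi$, or is conjugate to a $\Pi$-system in some $\Sigma^\alpha$ with $\alpha$ prime.
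\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_min}]
We prove universality in Steps 1--3 and the lower bounds in Steps 4--5.

\emph{Step 1: classical types.} Describe a reflection subsystem by its blocks, as in Proposition \ref{A_blocks}. Place the blocks on consecutive intervals of $\{1,\dots,n\}$, those of even size before those of odd size. For a subsystem of $B_n$ we make one exception: its block of type $B$, if there is one, goes last.

The set $R_n$ contains a basis of each block of type $A$. A block of type $B$ or $C$ needs in addition $e_i$ or $2e_i$, where $i$ is its last index, and this root is available in each case. A block of type $D$ begins with an odd index or ends with an even one. So $T_n$ contains a pair of twins at one end of the interval, and hence a basis of the block.

For $\Sigma=D_n$, the signed permutation used may lie outside $W$. We then compose it with the change of sign of $e_1$, which preserves $T_n$.

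\emph{Step 2: exceptional types, class $\PP$.} We apply Lemma \ref{lem_crit}. In each case $U\supset\widehat\Pi$; the extra node in $E_6$, $E_7$, $E_8$ is $x_3$, $m_{13}$, $m_\infty$ respectively. By Step 1, components of type $A$ need no attention. This settles $G_2$ and $E_6$.

In $E_7$ there remain two components $D_6$, obtained by deleting $x_1$ or $x_2$. The completion of the basis of either contains $m_0$ and $m_{12}$. It has $|T_6|=8$ elements, so it contains nothing more. Thus it lies in $U$, and it is universal by Step 1.

In $E_8$ there remain $E_6$, $E_7$ and $D_8$, obtained by deleting $m_{23}$, $y$ and $x_1$ from \eqref{tree}. The first two are covered by $U(E_6)$ and $U(E_7)$. The completion of the basis of $D_8$ contains $m_0,m_{12},m_{13}$ and has $|T_8|=11$ elements, so it lies in $U$.

In $F_4$ there remain $B_4$ and $C_3$. The set $U$ contains $U(B_4)=T_4\cup\{e_4\}$. It also contains the completion $\{h,\,e_4,\,e_3\pm e_4,\,e_1-e_2\}$ of the basis of $C_3$.

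\emph{Step 3: $G_2$ and $F_4$, class $\PP^+$.} In $G_2$, the members of $\PP^+\setminus\PP$ are the bases of the short $A_2$, and $\{\alpha,-2\alpha-\beta\}\subset U^+$ is one of them.

Let $\Lambda\in\PP^+$ in $F_4$. If the short roots of $\gen\Lambda$ lie in one frame, then $\Lambda$ is conjugate to a subset of the system $B_4$ formed by $Z_4$ and all long roots, and $U^+\supset U^+(B_4)$. If the long roots of $\gen\Lambda$ lie in one frame, then $\Lambda$ is conjugate to a subset of the system $C_4$ formed by $F$ and all short roots. In the coordinates
\[
\tfrac12(e_1+e_2),\quad\tfrac12(e_1-e_2),\quad\tfrac12(e_3+e_4),\quad\tfrac12(e_3-e_4)
\]
we have $U^+(C_4)=F\cup Z_4\cup\{h\}\subset U^+$. In the remaining case $\gen\Lambda$ contains a long $A_2$ and a short $A_2$. No system $B_k$ or $C_k$ contains both, so $\gen\Lambda$ is $F_4$ or the sum of these two systems. Then $\Lambda\in\PP$, and Step 2 applies.

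\emph{Step 4: lower bounds outside $E_8$.} A universal set $X$ contains a basis, which settles $A_n$.

In $B_n$ and $D_n$, regard $e_i\pm e_j$ as edges joining $i$ and $j$. The set $X$ contains conjugates of $R_n$ and of $\{e_{2j-1}\pm e_{2j}:2j\le n\}$. So at least $n-1$ pairs of indices are joined, and at least $q$ pairs are joined twice. This gives $n-1+q$ roots. In $B_n$ we need one short root more, and all $n$ of them if $X$ is $+$-universal. The bound for $\kappa^+(C_n)$ follows by duality. A universal set in $C_n$ contains $2Z_n$ and a conjugate of $R_n$.

In $G_2$ we need two long roots and one short root, or two short roots for $\PP^+$. In $F_4$ the long sets of types $D_4$ and $4A_1$ require at least five long roots. A short $A_2$-set requires two short roots, and for $\PP^+$ duality gives five.

In $E_6$ there are non-isomorphic $\Pi$-systems with six elements, so $|X|\ge7$. In $E_7$ the set $X$ contains an orthogonal set $M$ with seven elements and a set of type $3A_2$. At least three nodes of the latter lie outside $M$, so $|X|\ge10$.

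\emph{Step 5: the lower bound in $E_8$.} A universal set $X$ contains an orthogonal set $M$ with eight elements and a set of type $4A_2$. So $N=X\setminus M$ has at least four elements. Suppose it has exactly four. Then the $4A_2$-set consists of components $\{n_i,p_i\}$ with $N=\{n_1,\dots,n_4\}$ and $p_i\in M$. Thus $N$ is orthogonal, and $n_i$ is the only neighbor of $p_i$ in $N$.

By the formula $(a,b)=\frac12\sum_{m\in M}(a,m)(m,b)$, each $n_i$ has four neighbors in $M$, and any two of the $n_i$ have an even number of common neighbors. So each $n_i$ is joined to three of the four nodes of $M\setminus\{p_1,\dots,p_4\}$, and these four triples are distinct. Consequently every node of $M$ has one or three neighbors in $N$.

On the other hand, $X$ contains a set of type $A_8$. Its nodes alternate between $M$ and $N$, so it contains all of $N$. An interior node of this path lying in $M$ has exactly two neighbors in $N$. This contradiction shows that $|X|\ge13$.
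\end{proof}

\section{Orthogonal sets and codes}
From now on $\Sigma$ is irreducible. This loses nothing, because $W$ acts on each component separately.

\subsection{Reduction Lemma}
For ADE systems the next statement is \cite[Lemma 3.1]{DM10}. The argument given there adapts to all types.

\begin{lem}[Reduction Lemma]\label{lem_red}
Let $f\in I(L,S)$, and let $a$ be the only neighbor in $L$ of some $e\in L$. If the restriction of $f$ to $Y=L\setminus\{a\}$ is induced by $W$, then so is $f$.
\end{lem}

\begin{proof}
We may assume that $f$ fixes every projective root of $Y$. Put $b=f(a)$, and suppose $b\ne\pm a$. The roots $a,b$ have equal length, and $|(a,\lambda)|=|(b,\lambda)|$ for $\lambda\in Y$.

If $(a,b)\ne0$, choose signs so that $(a|b)=-1$. Then $\gamma=a+b$ is a root of the same length and $s_\gamma a=-b$. For $\lambda\in Y$, the product $(\gamma,\lambda)$ is $0$ or $2(a,\lambda)$. If it is not zero, then $(\gamma|\lambda)$ and $(\lambda|\gamma)$ are both even and non-zero, which forces $\lambda=\pm\gamma$. In either case $s_\gamma\lambda=\pm\lambda$. So $s_\gamma$ induces $f$.

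If $(a,b)=0$, then $(s_ea,b)=-(a|e)(e,b)\ne0$. Since $s_e$ fixes every projective root of $Y$, the previous argument applies to $s_ea$ and $b$.
\end{proof}

\subsection{Orthogonal complements}
Let $\Psi_X$ be the subsystem of all roots orthogonal to $X$. A root $a\in\Psi_X$ is \emph{isolated} in $\Psi_X$ if $\{\pm a\}$ is a component of $\Psi_X$. In \cite{DM10} the ADE case of the next lemma is read from a table.

\begin{lem}\label{lem_comp}
If $O$ is an orthogonal set of roots, then $\Psi_O$ has at most one component of rank greater than one.
\end{lem}

\begin{proof}
Adding a root to $O$ changes only the component of $\Psi_O$ containing it. By induction we may therefore take $O=\{\theta\}$, with $\Sigma$ of rank at least two. Passing to coroots if necessary, we may assume that $\theta$ is long. Then it is the highest root $\sum k_p\,p$ for some basis $\Pi$.

The system $\Psi_O$ has the basis $\Pi_0=\{p\in\Pi:p\perp\theta\}$, and $(p|\theta)=1$ for the other simple roots. Hence $\sum_{p\notin\Pi_0}k_p=(\theta|\theta)=2$. For every $p\in\Pi$,
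\begin{equation}\label{marks}
(\theta|p)=2k_p-\sum_r k_r\,|(r|p)|,
\end{equation}
where $r$ runs over the neighbors of $p$ in $\Pi$.

Suppose $\Pi\setminus\Pi_0$ has two elements. Their coefficients are 1, and by \eqref{marks} each has just one neighbor. Removing them leaves the tree $\Pi$ connected or empty.

Otherwise $\Pi\setminus\Pi_0=\{p\}$ with $k_p=2$. By \eqref{marks}, the coefficients of the neighbors of $p$ add up to at most 3, so at most one of them exceeds 1. If a neighbor $r$ has $k_r=1$, then \eqref{marks} for $r$ shows that $p$ is its only neighbor. Every component of $\Pi_0$ contains a neighbor of $p$, and the lemma follows.
\end{proof}

\subsection{Codes}
For $I\subset S$, let $\sigma(I)\in Q/2Q$ be the class of the sum of the elements of $I$. It does not depend on the choice of signs.

\begin{defn}
A set $I$ is \emph{even} if the sum of its elements lies in $2P$. The even subsets of $L$ form a binary linear code, the \emph{code} of $L$. An embedding $f\in I(L,S)$ \emph{preserves the code} if
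\[
\sigma(I)=\sigma(f(I))\quad\text{whenever $I\subset L$ and $I$ or $f(I)$ is even.}
\]
It \emph{preserves the dual code} if the same holds for the corresponding coroots in $\Sigma^\vee$.
\end{defn}

Thus $I$ is even if and only if $\sum_{a\in I}(a|\gamma)$ is even for all simple roots $\gamma$. For subsets of an enhanced basis this is visible on the diagram. If each node is labeled by its coordinates modulo 2, then $\sigma(I)$ is the sum of the labels.

For $x\in2P$ we have $s_\gamma x-x=-(x|\gamma)\gamma\in2Q$. Hence the elements of $W$ preserve both codes. Inverses and compositions of code-preserving embeddings preserve the code as well.

\begin{lem}\label{lem_even}
Let $O$ be an orthogonal set, and let $a\in O$ be isolated in $\Psi_{O\setminus\{a\}}$. Then $a$ belongs to an even subset of $O$.
\end{lem}

\begin{proof}
For a coroot $x$, put $N(x)=\{b\in O:(b,x)\text{ is odd}\}$. View subsets of $O$ as vectors over $\mathbb F_2$. The code of $O$ is the orthogonal complement of the span of all $N(x)$. So if no even subset contains $a$, then
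\[
\{a\}=N(x_1)+\dots+N(x_k)
\]
for some coroots $x_i$. Take $k$ minimal.

Suppose $k\ge2$. The sets $N(x_i)$ are non-empty, so they cannot be pairwise disjoint. Say $b\in N(x_1)\cap N(x_2)$. We have $N(s_bx_2)=N(x_2)$ and
\[
(x_1,s_bx_2)=(x_1,x_2)-(b,x_2)(x_1,b^\vee)\ne(x_1,x_2).
\]
Replacing $x_2$ by one of $\pm x_2$, $\pm s_bx_2$, we may assume $(x_1,x_2)<0$. Then $x_1+x_2$ is a coroot or zero, and $k$ is not minimal. Hence $k=1$.

Among the coroots $x$ with $N(x)=\{a\}$, choose one for which $\sum_{b\in O\setminus\{a\}}|(b,x)|$ is least. Suppose $(b,x)\ne0$ for some $b\ne a$. With a suitable sign of $b$ we have $(b,x)\ge2$. The vector $x-b^\vee$ is non-zero, because its product with $a$ is odd, so it is a coroot. It has the same set $N$ and a smaller sum, which is impossible.

Therefore $x=\gamma^\vee$ with $\gamma\in\Psi_{O\setminus\{a\}}$ and $(a|\gamma)$ odd. So $a$ is not isolated, contrary to the hypothesis.
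\end{proof}

The next lemma shows that the two codes determine the signs that a diagram forgets. It uses the standard switching argument for signed graphs \cite{Zas82}.

\begin{lem}\label{lem_switch}
If $f\in I(L,S)$ preserves the code and the dual code, then representatives can be chosen so that $(fa,fb)=(a,b)$ for all $a,b\in L$.
\end{lem}

\begin{proof}
Fix representatives, and give each pair of neighbors $a,b$ the sign $(fa,fb)/(a,b)$. By changing the signs of the $fa$, we can make all these signs positive on a spanning forest. They are then positive everywhere, provided their product along every cycle is 1. It is enough to check this for cycles without chords.

Let $Z$ be such a cycle, with $k$ nodes. Call it \emph{obtuse} if its representatives can be chosen with all $k$ inner products of neighbors negative. We must show that $Z$ is obtuse if and only if $f(Z)$ is.

Suppose $Z$ contains roots of different lengths. The cosine of the angle between neighbors is at least $\frac12$ in absolute value, and at least once it is larger. If $Z$ were obtuse, the sum of the $k$ unit vectors along its roots would have negative squared length. So $Z$ is not obtuse, and neither is $f(Z)$.

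Suppose all roots of $Z$ have the same length. Passing to coroots if necessary, we may assume that they are shortest roots of $\Sigma$, of squared length 2. Then $Q$ is an even lattice, so non-zero vectors of $2Q$ have squared length at least 8. Choose representatives of $Z$ with at most one positive inner product between neighbors. Their sum is zero if $Z$ is obtuse, and has squared length 4 otherwise. So $Z$ is obtuse if and only if $\sigma(Z)=0$, and the same is true of $f(Z)$. Since $f$ preserves the code, $\sigma(Z)=0$ if and only if $\sigma(f(Z))=0$.
\end{proof}

\section{Classification theorems}
\begin{thm}\label{thm_main}
Let $\Sigma$ be an irreducible root system, $L$ any set of projective roots and $f\in I(L,S)$. Then $f\in W(L,S)$ if and only if $f$ preserves the code and the dual code. If the diagram of $L$ is acyclic, it is enough that $f$ preserve the code.
\end{thm}

\begin{thm}\label{thm_orbits}
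Every subsystem of $\Sigma$ is conjugate to one generated by a Dynkin subdiagram of the enhanced Dynkin diagram, and every such subdiagram generates a subsystem. Two subdiagrams generate conjugate subsystems if and only if there is a code-preserving embedding of one onto the other. The same holds for reflection subsystems and the $+$-enhanced diagram.
\end{thm}

\begin{thm}\label{thm_order}
Let $\Lambda_1,\Lambda_2\in\PP$. Then $\gen{\Lambda_1}$ is conjugate to a subset of $\gen{\Lambda_2}$ if and only if there is an embedding of $\Lambda_1$ into $\overline{\Lambda_2}$ that preserves the code, taken in $\Sigma$. The same holds for $\PP^+$ and $\overline{\Lambda_2}{}^+$.
\end{thm}

\subsection{Proof of Theorem \ref{thm_main}}
We have seen that the conditions are necessary. We prove sufficiency in three steps.

\emph{Step 1: $L$ is orthogonal.} We use induction on $|L|$. Write $L=O\cup\{a\}$ with $a\notin O$. After composing $f$ with an element of $W$, we may assume that it fixes $O$ pointwise. The roots $a$ and $b=f(a)$ lie in $\Psi=\Psi_O$ and have equal length.

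If neither is isolated in $\Psi$, then by Lemma \ref{lem_comp} they lie in the same component. So they are conjugate under the Weyl group of $\Psi$, which fixes $O$.

Otherwise, replacing $f$ by $f^{-1}$ if necessary, we may assume that $a$ is isolated. By Lemma \ref{lem_even}, $a$ lies in an even set $I\subset L$. The equality $\sigma(I)=\sigma(f(I))$ gives $a\equiv b\pmod{2Q}$. So $z=\frac12(a+b)$ lies in $Q$ and in the span of $\Psi$. By Proposition \ref{A_parab}, it is an integral combination of roots of $\Psi$. Since $a$ is isolated, $(z|a)$ is even. But if $b\ne\pm a$, then $b\perp a$ and $(z|a)=1$. Hence $b=\pm a$.

\emph{Step 2: $L$ is acyclic.} If $L$ is not orthogonal, some node has exactly one neighbor $a$. The restriction of $f$ to $L\setminus\{a\}$ preserves the code, so by induction it is induced by $W$. Lemma \ref{lem_red} gives $f\in W(L,S)$.

\emph{Step 3: $L$ is arbitrary.} By Lemma \ref{lem_switch}, $f$ is induced by a linear isometric map $\varphi$ defined on the span of $L$. It takes $\gen L$ onto $\gen{f(L)}$. Let $\Lambda$ be a basis of $\gen L$. It lies in the lattice $\Z L$. So for each $I\subset\Lambda$, the sum of $I$ is congruent modulo $2\Z L$ to the sum of some $J\subset L$. Then
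\[
\sigma(I)=\sigma(J),\qquad\sigma(\varphi(I))=\sigma(f(J)),
\]
and therefore $\varphi|_\Lambda$ preserves the code. By Step 2 there is a $w\in W$ with $w\lambda=\pm\varphi(\lambda)$ for all $\lambda\in\Lambda$. Both maps preserve inner products, so the sign is constant on each component of $\Lambda$. Every root of $L$ lies in the span of one component. Hence $w$ induces $f$. \qed

\subsection{Description of Weyl orbits}
\begin{proof}[Proof of Theorem \ref{thm_orbits}]
The first assertion follows from Theorem \ref{thm_univ} and Proposition \ref{prop_closed}. Two reflection subsystems are conjugate if and only if their projective bases are. Dynkin diagrams are acyclic, so Theorem \ref{thm_main} gives the second assertion.
\end{proof}

\begin{example}
In $E_8$ the set $\{m_0,m_{12},m_{13},m_{14}\}$ has sum $2x_1$, so it is even. The set $\{m_0,m_{12},m_{13},m_{23}\}$ is not even, since $x_1$ has three neighbors in it. These sets represent the two orbits of type $4A_1$, which \cite{DM10} distinguishes by parity.
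\end{example}

\begin{example}
In $D_7$ consider two $\Pi$-systems of type $A_3+2A_1$:
\[
\{e_1-e_2,\,e_2-e_3,\,e_3-e_4,\,e_5\pm e_6\},\qquad\{\pm e_1-e_2,\,e_2-e_3,\,e_4-e_5,\,e_6-e_7\}.
\]
Their orthogonal subsets with four elements are conjugate, so the test of \cite[Theorem 4.3]{DM10} does not extend to this case. Each system has just one non-empty even subset, its pair of twins. That pair lies outside the $A_3$-component in the first system and inside it in the second. So the systems are not conjugate.
\end{example}

\begin{example}
No condition in Theorem \ref{thm_main} is superfluous. In $D_4$ the sets $\{e_1-e_2,e_3-e_4\}$ and $\{e_1-e_2,e_3+e_4\}$ have the same even subsets, but different values of $\sigma$. In $B_4$ the embedding of $R_4\cup\{e_4-e_1\}$ that fixes $R_4$ and sends $e_4-e_1$ to $e_4+e_1$ preserves every value of $\sigma$. It changes the rank, so it is not induced by $W$. Only the dual code detects this.
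\end{example}

\subsection{Order between $W$-orbits}
\begin{proof}[Proof of Theorem \ref{thm_order}]
A code-preserving embedding of $\Lambda_1$ into $\overline{\Lambda_2}\subset\gen{\Lambda_2}$ is induced by some $w\in W$, by Theorem \ref{thm_main}. Then $w\gen{\Lambda_1}\subset\gen{\Lambda_2}$. Conversely, suppose this inclusion holds. Then $w\Lambda_1$ is a $\Pi$-system in $\gen{\Lambda_2}$. By Theorem \ref{thm_univ} applied to $\gen{\Lambda_2}$, some $w'\in W$ carries it into $\overline{\Lambda_2}$. The restriction of $w'w$ to $\Lambda_1$ is the required embedding. The proof for $\PP^+$ is the same.
\end{proof}

\subsection{Signs and conjugacy classes}
Let $X$ be a set of roots, and let $f:X\to\Sigma$ preserve inner products. If $f$ passes the test of Theorem \ref{thm_main}, then for some $w\in W$ the map $w^{-1}f$ is $+1$ on a part $X_+$ of $X$ and $-1$ on the remaining part $X_-$, with $X_+\perp X_-$. To decide whether $f$ itself extends to an element of $W$, it remains to apply the following consequence of standard facts.

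\begin{prop}\label{prop_signs}
Some element of $W$ equals $+1$ on $X_+$ and $-1$ on $X_-$ if and only if $X_-$ lies in the span of an orthogonal subset of $\Psi=\Psi_{X_+}$.
\end{prop}

\begin{proof}
Given such a subset, take the product of its reflections. Conversely, let $v\in W$ act as stated. By Proposition \ref{A_stab}, $v$ lies in the Weyl group of $\Psi$. Choose $z$ in the span of $X_-$ that is orthogonal to no root outside $\Psi_{X_-}$. Let $w_0$ be the longest element for a closed chamber of $\Psi$ containing $z$. Both $vz=-z$ and $w_0z$ lie in the opposite chamber, so they are equal. Thus $w_0^{-1}v$ fixes $z$, and hence fixes $X_-$. So the involution $w_0$ is $-1$ on $X_-$. Its $(-1)$-eigenspace is spanned by orthogonal roots of $\Psi$.
\end{proof}

\begin{prop}\label{prop_carter}
If $\Sigma$ is multiply laced, then every element of $W$ is conjugate to a product of reflections in linearly independent roots of an enhanced basis.
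\end{prop}

\begin{proof}
In $B_n$ and $C_n$ a conjugacy class is determined by its signed cycle type. Give the cycles consecutive intervals, with the negative cycles last. The roots of $R_n$ inside an interval produce a positive cycle. In $C_n$ a reflection in some $2e_i$ makes this cycle negative. In $B_n$ the reflections in $e_i\pm e_{i+1}$ make negative the two cycles that meet at $i,i+1$. If one negative cycle is left unpaired, we take it to be the last and use $e_n$. The roots used are linearly independent.

By the tables in \cite{Car72}, every class in $G_2$ and $F_4$ contains a Coxeter element of a subsystem, except for the classes $D_4(a_1)$ and $F_4(a_1)$ of $F_4$. Coxeter elements are covered by Theorem \ref{thm_univ}. The two exceptions are the classes with characteristic polynomials $(t^2+1)^2$ and $(t^2-t+1)^2$. They contain
\[
s_{e_1-e_2}\,s_{e_3-e_4}\,s_{e_2-e_3}\,s_{e_2+e_3}\qquad\text{and}\qquad s_{e_3-e_4}\,s_h\,s_{e_4}\,s_{e_2+e_3}
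\]
respectively, and all these roots lie in $\Phi$.
\end{proof}

\appendix
\section{Appendix}
\subsection{Basic facts}
Root systems are finite, reduced and crystallographic. We use the following facts from \cite[Chapter VI]{Bou02} without comment. All bases are conjugate, and Dynkin diagrams are acyclic. If $(\alpha,\beta)<0$, then $\alpha+\beta$ is a root or zero. In an irreducible system there are at most two root lengths, the ratio of their squares is 2 or 3, and roots of equal length are conjugate. The highest root $\theta$ is long, and $(\alpha|\theta)\in\{0,1\}$ for every positive root $\alpha\ne\theta$.

\begin{prop}\label{A_parab}
If $\Psi$ is the set of all roots in a subspace, then every basis of $\Psi$ extends to a basis of $\Sigma$ \cite[Chapter VI, \S1, Proposition 24]{Bou02}. Hence the intersection of $Q$ with the span of $\Psi$ is $\Z\Psi$.
\end{prop}

\begin{prop}\label{A_stab}
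A closed chamber meets each $W$-orbit of vectors exactly once, and the pointwise stabilizer of a set of vectors is generated by the reflections it contains \cite[Theorem 1.12]{Hum90}. Every involution in $W$ is a product of reflections in mutually orthogonal roots \cite[Proposition 2.5]{Ser20}.
\end{prop}

\begin{prop}\label{A_dynkin}
Every $\Pi$-system is contained in a $\Pi$-system of full rank \cite[\S5]{Dyn52}. If $\Sigma$ is irreducible, every proper subsystem of full rank is conjugate to a subset of $\Sigma^\alpha$ for some prime $\alpha\in\Pi$ \cite{BdS49}.
\end{prop}

\begin{prop}\label{A_blocks}
Up to a signed permutation, a reflection subsystem of $B_n$ is given by a partition of $\{1,\dots,n\}$ into blocks, where a block of size $k$ carries the standard system $A_{k-1}$, $B_k$ or $D_k$ (the last with $k\ge2$). The same holds for $C_n$, with $C_k$ in place of $B_k$. A subsystem of $B_n$ has at most one block of type $B$. A subsystem of $C_n$ has no block of type $D$, and a subsystem of $D_n$ has no block of type $B$. Subsystems of $A_{n-1}$ are given, up to a permutation, by blocks of type $A$. See \cite{Dyn52}, \cite{DPR13}.
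\end{prop}

\subsection{Notation Index}
\begin{flushleft}
$S$: set of projective roots\\
$Q$, $P$: root lattice, weight lattice\\
$\PP$, $\PP^+$: bases of subsystems, bases of reflection subsystems\\
$\gen X$: reflection subsystem generated by $X$\\
$\overline X$, $\overline X{}^+$: completion, $+$-completion\\
$\theta(\Lambda)$, $\theta_s(\Lambda)$: highest root, highest short root\\
$\kappa$, $\kappa^+$: least sizes of universal and $+$-universal sets\\
$I(L,S)$, $W(L,S)$: embeddings of $L$, embeddings induced by $W$\\
$\Psi_X$: roots orthogonal to $X$\\
$\sigma(I)$: sum of the elements of $I$ modulo $2Q$
\end{flushleft}

\begin{thebibliography}{McKS07}
\bibitem[BdS49]{BdS49} A. Borel and J. de Siebenthal, \emph{Les sous-groupes ferm\'es de rang maximum des groupes de Lie clos}, Comment. Math. Helv. 23 (1949), 200--221.
\bibitem[Bou02]{Bou02} N. Bourbaki, \emph{Lie groups and Lie algebras. Chapters 4--6}, Springer, 2002.
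\bibitem[Car72]{Car72} R. W. Carter, \emph{Conjugacy classes in the Weyl group}, Compositio Math. 25 (1972), 1--59.
\bibitem[DL11]{DL11} M. J. Dyer and G. I. Lehrer, \emph{Reflection subgroups of finite and affine Weyl groups}, Trans. Amer. Math. Soc. 363 (2011), 5971--6005.
\bibitem[DM10]{DM10} E. B. Dynkin and A. N. Minchenko, \emph{Enhanced Dynkin diagrams and Weyl orbits}, Transform. Groups 15 (2010), 813--841. Numbering refers to arXiv:0909.2289.
\bibitem[DPR13]{DPR13} J. M. Douglass, G. Pfeiffer and G. R\"ohrle, \emph{On reflection subgroups of finite Coxeter groups}, Comm. Algebra 41 (2013), 2574--2592.
\bibitem[Dyn52]{Dyn52} E. B. Dynkin, \emph{Semisimple subalgebras of semisimple Lie algebras}, Mat. Sbornik 30(72) (1952), 349--462.
\bibitem[Ebe13]{Ebe13} W. Ebeling, \emph{Lattices and codes}, 3rd ed., Springer, 2013.
\bibitem[Hum90]{Hum90} J. E. Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge University Press, 1990.
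\bibitem[McKS07]{McKS07} J. McKee and C. Smyth, \emph{Integer symmetric matrices having all their eigenvalues in the interval $[-2,2]$}, J. Algebra 317 (2007), 260--290.
\bibitem[Osh07]{Osh07} T. Oshima, \emph{A classification of subsystems of a root system}, arXiv:math/0611904.
\bibitem[Ser20]{Ser20} J.-P. Serre, \emph{Groupes de Coxeter finis: involutions et cubes}, arXiv:2012.03689.
\bibitem[Ste22]{Ste22} R. Stekolshchik, \emph{Transitions between root subsets associated with Carter diagrams}, Commun. Math. 30 (2022), no.~3, 259--301.
\bibitem[VM21]{VM21} N. Vavilov and V. Migrin, \emph{Enhanced Dynkin diagrams done right}, Zap. Nauchn. Sem. POMI 500 (2021), 11--29.
\bibitem[WvL21]{WvL21} R. Winter and R. van Luijk, \emph{The action of the Weyl group on the $E_8$ root system}, Graphs Combin. 37 (2021); arXiv:1901.06945.
\bibitem[Zas82]{Zas82} T. Zaslavsky, \emph{Signed graphs}, Discrete Appl. Math. 4 (1982), 47--74.
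\end{thebibliography}
\end{document}
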